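# On the Martin Boundary of Super Brownian Motion

Claude

*Autonomous unpublished manuscript*

*Summary:*

The conditionings of the exit measures of super Brownian motion are given by $X$-harmonic functions, and the extreme ones make up its Martin boundary. We determine this boundary up to homeomorphism, for smooth strictly star-shaped domains of high dimension ($d\ge200$). Among the normalized $X$-harmonic functions that vanish at the zero measure, the extreme ones are dense, and they form a copy of Hilbert space. As a consequence, any such conditioning can be imitated by conditioning on the exact value of the exit measure. The proof uses the branching backbones of Salisbury and Verzani, with their leaves placed along fine chains in the boundary.

## 1. Introduction

Picture super Brownian motion as a family tree of Brownian paths. The exit measure from a subdomain records where each line of descent first leaves that subdomain, and is blind to what the line does afterwards.

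Now ask the process to reach the boundary of a domain $D$ at every point of a very fine chain running from $a$ to $b$. In high dimensions, the cheapest way to do so is to send one particle to the chain, and let its descendants crawl along it. The crawling cannot be seen from inside $D$. If the chain is easiest to reach at its ends, then an observer inside sees a particle that heads for $a$ or for $b$ at random. Yet the limiting behaviour of the process does not reveal which. So an extreme conditioning can imitate a mixture. We will show that it can imitate every mixture.

Throughout, $D\subset\mathbb R^d$ is a bounded smooth domain with $r\overline D\subset D$ for $0\le r<1$, for example a ball about the origin. The branching is normalized to correspond to the equation

$$\tfrac12\Delta u=2u^2. \tag{1.1}$$

Write $\mathbb P_\mu$ for the law of the superprocess, $\mathbb N_x$ for the excursion measure, and $\mathbb N=\mathbb N_0$. Let $X^U$ be the exit measure from $U$, and $X^r=X^{rD}$.

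A measurable function $H\ge0$, defined on the finite measures with compact support in $D$, is *$X$-harmonic* if $\mathbb P_\mu H(X^U)=H(\mu)$ whenever $\operatorname{supp}\mu\subset U\Subset D$. As in [12], we allow the value $+\infty$. One example is $e^{-\langle\mu,w\rangle}$, where $w(x)=\mathbb N_x(X^D\ne0)$. It corresponds to dying inside $D$. Since $H(\mu)\ge H(0)e^{-\langle\mu,w\rangle}$, this example can be split off, and what remains is the convex set

$$\mathcal H=\{H\ X\text{-harmonic}:\ H(0)=0,\ \mathbb N(H(X^r))=1\text{ for }0<r<1\}.$$

Each $H\in\mathcal H$ defines a conditioned law $\mathbb M^H$, by a change of measure with the martingale $H(X^r)$. We topologize $\mathcal H$ by the norms $\|H\|_r=\mathbb N|H(X^r)|$, that is, by convergence in total variation of the conditioned exit measures. The set $\mathcal E$ of extreme points of $\mathcal H$ is the (minimal) *Martin boundary*.

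Salisbury and Verzani [13] constructed martingales that condition the process to exit at $n$ given points. They conjectured that a version of these belongs to a general Martin boundary theory. Dynkin [7] formulated such a theory and raised the problem of describing the extreme functions. In [9] he showed that each is a limit of densities of exit measures. Salisbury and Sezer [12] identified these densities with conditioning on the value of the exit measure. Verzani [16] found a class of extreme functions, and Sezer [15] showed that almost all the exit densities of a smooth domain are extreme. These results exhibit points of $\mathcal E$. As far as we know, the set $\mathcal E$ as a whole has not been described for any bounded domain with $d\ge2$.

For Brownian motion, the extreme harmonic functions form a compact set homeomorphic to $\partial D$. The answer for the superprocess is at the opposite extreme. Assume from now on that $d\ge200$.

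**Theorem** (Theorem 6.1). *The set $\mathcal E$ is dense in $\mathcal H$.*

**Theorem** (Theorem 7.1). *The Martin boundary $\mathcal E$ is homeomorphic to the Hilbert space $\ell^2$.*

Thus $\mathcal H$ has the defining property of the Poulsen simplex [10], apart from compactness, which we do not assert. It also follows that being a limit of exit densities places no restriction at all on an $X$-harmonic function.

**Theorem** (Theorem 7.2). *Let $H\in\mathcal H$, $r<1$ and $\epsilon>0$. On an event of positive $\mathbb N$-measure, the conditional law of $X^r$ given $X^D$ is within $\epsilon$, in total variation, of the law of $X^r$ under $\mathbb M^H$.*

Section 2 collects the potential theory we need. Section 3 combines the backbones of [13] and [14] to produce a supply of extreme functions. Section 4 justifies the picture of a chain given above. Its main tool is the exchange of a long edge for a short one, a device familiar from spanning trees. In Section 5, chains are used to form mixtures, and to hide part of the process. Sections 6 and 7 prove the theorems.

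The number 200 comes from crude counting. The exchange of edges is profitable only when $d>6$, however, and we make no claim about low dimensions.

## 2. Preliminaries

**2.1. Notation.** Let $\delta(x)=d(x,\partial D)$ and $s(x,y)=|x-y|+\delta(x)+\delta(y)$. Positive constants $c$ and $C$ may change from line to line, and $\asymp$ denotes comparability. Set $r_k=1-2^{-k}$ and $X=(X^{r_k})_{k\ge1}$.

**2.2. Facts about $X$-harmonic functions.** On nonzero measures, the laws of $X^r$ under $\mathbb N$ and under $\mathbb P_\mu$ are equivalent, for $\mu\neq0$ compactly supported in $rD$ [8, Section 5.3]. It follows, as in [12, Theorem 2], that a law for $X$ is of the form $\mathbb M^H$ exactly when, for each $k$, its first $k$ coordinates have a density with respect to $\mathbb N$ which is a function of $X^{r_k}$ vanishing at $0$. The function $H$ is then unique. So $\mathcal H$ is a closed convex subset of a countable product of separable $L^1$ spaces.

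The conditional law of the first $k$ coordinates, given the later ones, does not depend on $H$. By [6], $H$ is extreme exactly when the tail $\sigma$-field of $X$ is trivial under $\mathbb M^H$. Conditioning on the tail represents each $H$ as the barycentre of a unique probability $\pi_H$ on $\mathcal E$.

**2.3. Facts about conditioned diffusions.** The function $w$ solves (1.1), and $w=\frac32\delta^{-2}+O(\delta^{-1})$ [4]. Let $g$ be a solution of (1.1) with $0\le g\le w$. Let $G_g$ be the Green function of $L_{4g}=\frac12\Delta-4g$ in $D$, and set

$$\gamma=\gamma_g=1\wedge G_g(0,\cdot),\qquad \Gamma(x,y)=\frac{G_g(x,y)}{\gamma(x)\gamma(y)}.$$

Ancona's boundary Harnack principle holds for $L_{4g}$, with constants independent of $g$. We use the following consequences (see [2] and [11]). The kernel $\Gamma$ extends continuously to pairs of distinct points of $\overline D$. The minimal $L_{4g}$-harmonic functions are the $\gamma\,\Gamma(\cdot,z)$ with $z\in\partial D$. If $s=s(x,y)$, and $a\in B(x,s)$ satisfies $\delta(a)\asymp s$, then

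$$\Gamma(x,y)\asymp|x-y|^{2-d}\gamma(a)^{-2},\qquad \gamma\le C\gamma(a)\ \text{ on }B(x,s). \tag{2.1}$$

The barriers $\delta^4\pm\delta^{9/2}$ show that $\gamma_w\asymp\delta^4$. Since $G_w\le G_g\le G_0$,

$$c\delta^4\le\gamma\le C\delta,\qquad c|x-y|^{2-d}\le\Gamma(x,y)\le C|x-y|^{2-d}s(x,y)^{-8}. \tag{2.2}$$

The last bound is two-sided in any region where $\gamma\le C\delta^4$.

An *edge* is a pair $e=\{y,y'\}$ of distinct points of $\overline D$. Put $|e|=|y-y'|$, $s(e)=s(y,y')$, and

$$m_e(dx)=\frac{\Gamma(y,x)\Gamma(x,y')}{\Gamma(y,y')}\,4\gamma(x)^3dx,\qquad \Lambda_e=\int\frac{\delta^{1/10}}{4\gamma}\,dm_e.$$

The $L_{4g}$-diffusion conditioned to run from $y$ to $y'$ has mean occupation measure $m_e/4\gamma$. So $\Lambda_e$ is the mean of $\int\delta^{1/10}dt$ along its path. By (2.1),

$$m_e(dx)\le C\gamma(x)\big(|x-y|^{2-d}+|x-y'|^{2-d}\big)dx, \tag{2.3}$$

and the reverse inequality holds where $|x-y|\le|e|/2$ and $\delta(x)\asymp s(x,y)$. In particular, the conditioned diffusions have uniformly bounded mean lifetimes. Write $|m|$ for the total mass of a measure $m$.

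**Lemma 2.1.** *Let $y$ be an endpoint of $e$.*

*(a) We have $|m_e|\le C\Lambda_e\le C$ and $\Lambda_e\ge c|e|^2s(e)^{1/10}$. For $t\le|e|$, $m_e(B(y,t))\ge ct^2(t+\delta(y))^4$.*

*(b) Suppose $\gamma\le C\delta^4$ on a ball of fixed radius about $y$. Then $|m_e|\le C|e|^2s(e)^4$, and $m_e(B(y,t))\ge ct^6|m_e|$ for all $t\le1$.*

*Proof.* For (a), integrate (2.3) and its reverse.

In (b) we have $\gamma(x)\le C(R+\delta(y))^4$, where $R=|x-y|$. So (2.3) bounds the contribution of $R\le2|e|$ by $C|e|^2s(e)^4$. For $R>2|e|$ the density of $m_e$ is at most

$$C|e|^{d-2}s(e)^8R^{4-2d}(R+\delta(y))^{-4}\le C|e|^{d-2}s(e)^4R^{4-2d},$$

whose integral obeys the same bound. The last claim follows from (a), applied with $t\wedge|e|$. □

For a finite set $B\subset\overline D$ define, as in [13],

$$v^{\{b\}}=\gamma\,\Gamma(\cdot,b),\qquad v^B=2\sum_{\emptyset\ne B'\subsetneq B}G_g\big(v^{B'}v^{B\setminus B'}\big).$$

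**Lemma 2.2.** *If $B$ has $n$ points, at mutual distances at least $\rho\le1/2$, then $v^B\le(2n/\rho)^{Cn}\sum_{b\in B}v^{\{b\}}$. Moreover $v^B/\gamma$ is positive and continuous on $\overline D\setminus B$.*

*Proof.* By (2.2), $v^{\{a\}}v^{\{b\}}\le C\rho^{-d-6}\gamma\,(v^{\{a\}}+v^{\{b\}})$ for $a\ne b$. Also $G_g(\gamma v^{\{a\}})\le Cv^{\{a\}}$, because $|m_e|\le C$. Expand $v^B$ as a sum over at most $(2n)^n$ binary trees, and apply these two bounds at each branch point. Continuity follows by uniform integrability, since $\Gamma(x,y)\gamma(y)^2\le C|x-y|^{2-d}$. □

## 3. A general class of backbones

A *tree* will be a countable set of points of $\overline D$, joined by edges. The root, and a finite set $A$ of leaves, have degree one. The other vertices are *branch points*, which lie in $D$ and have degree three. The *limit set* $K$ is the set of accumulation points of the vertices. For a tree $T$, put $m_T=\sum_em_e$ and $\Lambda(T)=\sum_e\Lambda_e$.

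Take $g=w$ for now. By (2.1), a nonzero positive $L_{4w}$-harmonic function has integral of order $\epsilon^{-3}$ over $\{\delta=\epsilon\}$, so it cannot be dominated by $w$. Hence $w=2G_w(w^2)$. As in [14, Section 3], start a particle at $x$, let it move as the $w$-transform of $L_{4w}$, and let it split in two when it dies. Let $\mathbb T_x$ be $w(x)$ times the law of the resulting tree, and $\mathbb T=\mathbb T_0$.

The branch points have intensity $2G_0(x,y)w(y)^2dy$, and the mean occupation measure is $G_0(x,y)w(y)dy$. So almost everywhere $\emptyset\ne K\subset\partial D$ and $\Lambda(T)<\infty$. By Lemma 2.1, only finitely many edges exceed any given length.

For finite nonempty $A\subset\partial D$, take the backbone of [13, Section 4] with leaves $A$ and total mass $v^A(0)$. Graft on $k\ge0$ branches, at points $\xi(t_i)$ of its paths, according to the measure $\frac1{k!}\prod_i4\,dt_i\,\mathbb T_{\xi(t_i)}$. Call the result $\mathbb T^A$, and set $\mathbb T^\emptyset=\mathbb T$. From the recursions for $v^A$ and $w$, these measures obey the following rule.

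> **Product rule.** Any finite subtree containing the root and the leaves is weighted by $\Gamma(x,y)$ for each edge, and by $4\gamma(x)^3dx$ for each branch point. Each branch hanging from it at $x$ contributes, independently, the measure $\gamma(x)^{-1}\mathbb T_x$.

Given the vertices, the edges are traversed by independent conditioned diffusions. Note that inserting a branch point $x$ into an edge $e$ multiplies the weight by $m_e(dx)$.

Along the paths, throw off excursions at rate $4\mathbb N_x(\,\cdot\,;\text{range}\subset D)$. Those born before their line of descent leaves $U\Subset D$ add up to an exit measure $X^U$. Cut each line of descent where it first leaves $U$. Suppose $\Phi\ge0$ depends on exit measures from subdomains of $U$, and $F\ge0$ on the subtrees beyond the cuts. Then

$$\mathbb T^A(\Phi F)=\mathbb N\Big(\Phi\,e^{-\langle X^U,w\rangle}\sum_{n\ge1}\frac1{n!}\langle(X^U)^{\otimes n},f_n\rangle\Big). \tag{3.1}$$

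Here $f_n(x_1,\dots,x_n)$ is the integral of $F$ over $n$-tuples of trees, rooted at the $x_i$, which share out the leaves. The $n$th term is the identity of [13, Lemma 4.4 and Section 7] for backbones with $n$ cuts. See also [14, (3.2)].

For $A=\emptyset$ and root $x$, (3.1) says that the exit measures are those of $\mathbb N_x(\,\cdot\,;X^D\ne0)$, and that the cuts are a Poisson sample from $wX^U$. So hitting estimates for the range apply to the tree. By [1], or (5.3)–(5.6) of [13], for closed $E\subset\partial D$ and $z\in\partial D$,

$$\mathbb T_x(K\subset E)\le Cd(x,E)^{-2},\qquad \mathbb T_x\big(K\cap B(z,\epsilon)\ne\emptyset\big)\le C(x)\epsilon^{d-3}. \tag{3.2}$$

Thus almost everywhere $K$ can be covered by $O(\epsilon^{-2.05})$ balls of radius $\epsilon$, and so it does not disconnect $\partial D$. Also $K$ misses any given countable set, and independent copies of $K$ are disjoint.

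Let $E_0,E_1\subset\partial D$ be disjoint closed sets, and let $\emptyset\neq A\subset\partial D\setminus E_0$. On the event $K\subset E_0\cup E_1$, removing a suitable finite subtree leaves only branches with limit set in $E_0$, and branches with limit set in $E_1$. Delete every leafless branch with limit set in $E_0$, and call what remains the *skeleton*. Put

$$\phi(x)=\mathbb T_x(K\subset E_0),\qquad g=w-\phi.$$

Since $\phi=2G_w(\phi^2)$, the function $g$ solves (1.1).

**Lemma 3.1.** *(a) If $d(x,E_0)\ge\rho$, where $\rho\le1/2$, then $\phi(x)+\gamma_g(x)\le\rho^{-C}\delta(x)^4$.*

*(b) The skeleton obeys the product rule with $g$ in place of $w$, and with skeletons as hanging branches. There is an extra constant factor for each leaf, at most $\rho^{-C}$ for a leaf at distance at least $\rho$ from $E_0$. Given the paths of the skeleton, the deleted branches are Poisson with rate $4\mathbb T_x(\,\cdot\,;K\subset E_0)$.*

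*Proof.* For (a), we may assume that $\rho$ is small and $\delta(x)\le\rho$. The function $\psi=\phi+G_g(0,\cdot)$ satisfies $\psi\le G_w(0,\cdot)+4G_w(\phi\psi)$. On $B(x,\rho/2)$ we have $\phi\le\psi\le C\rho^{-2}$, by (3.2). Since $\int\delta^4\phi\psi\le C$, points at distance at least $c\rho$ contribute at most $C\rho^{-d-6}\delta^4$ to the potential. By (2.2),

$$G_w1\le C\delta,\qquad G_w\delta\le C\delta^3,\qquad G_w\delta^3\le C\delta^4.$$

Applying these in turn, on three shrinking balls, proves (a).

For (b), summing over the deleted branches weights each path by $\exp4\int\phi\,dt$. By the Feynman–Kac formula this turns $G_w$ into $G_g$. For an edge from $x$ to a leaf $z$, the new weight is $L_{4g}$-harmonic in $x$. By Fatou's lemma and (a), it is at most

$$\liminf_{y\to z}G_g(x,y)/\gamma_w(y)\le\rho^{-C}\gamma_g(x)\Gamma(x,z),$$

with $\Gamma$ formed from $g$. By minimality it is a multiple of the right side. □

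For a skeleton, $\Gamma$, $m$ and $\Lambda$ are always formed from $g$. Let $\Lambda^*$ be $\int\delta^{1/10}dt$, summed over all the paths of the full tree.

**Lemma 3.2.** *There is a $\lambda>0$ with the following property. Suppose $A$ has $n\ge1$ points, at distance at least $\rho\le1/2$ from each other and from a closed set $E\subset\partial D$. Then*

$$\mathbb T^A\big(e^{\lambda\Lambda^*};K\subset E\big)\le(2n/\rho)^{Cn}.$$

*Proof.* Let $\eta=\epsilon(G_01)^{1/10}$, so that $\Delta\eta\le-c\epsilon\delta^{-19/10}$. If $\epsilon$ is small, and $\lambda$ is much smaller, then

$$(L_{4w}+\lambda\delta^{1/10})(w+\eta)+2(w+\eta)^2=\tfrac12\Delta\eta+2\eta^2+\lambda\delta^{1/10}(w+\eta)\le0.$$

Induction on the number of generations counted in $\Lambda^*$ gives $\mathbb T_x(e^{\lambda\Lambda^*}-1)\le\eta(x)$.

Now pass to the finite skeleton, with $E_0=E$ and $E_1=\emptyset$. The factor $e^{\lambda\Lambda^*}$ costs each edge at most the mean of $\exp\int(\lambda\delta^{1/10}+4\eta)dt$. By Khasminskii's lemma this is at most $2$ for small $\epsilon$. Lemmas 2.2 and 3.1 complete the proof. □

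Removing an edge $e$ breaks a tree into two pieces, $T_1\ni0$ and $T_2$. In each piece we erase the resulting vertex of degree two, and merge its edges. If a piece is a single point, we let its measure $m$ be the unit mass at that point. Set

$$J(f)=\iint f(x,y)\,\Gamma(x,y)\,m_{T_1}(dx)\,m_{T_2}(dy).$$

Call a function of the tree *invariant* if it is unaffected by changing finitely many edges.

**Lemma 3.3.** *There is a measure $\mathbb T^\circ$ on pairs $(T_1,T_2)$ such that, for all $\Phi,f\ge0$,*

$$\mathbb T^A\Big(\sum_e\Phi(T_1,T_2)f(e)\Big)=\mathbb T^\circ\big(\Phi\,J(f)\big).$$

*The same holds for skeletons, and after conditioning on almost any value of an invariant variable.*

*Proof.* Consider $\mathbb T^A\big(\sum_e\Phi f(e)J(f')\big)$. Split it according to the edges of $T_1$ and $T_2$ that carry the ends of $e$, and those that carry the two variables of $J(f')$. Each term involves only a finite subtree. By the product rule, its weight is that of the two pieces, multiplied by

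$$(f\Gamma)(x,y)\,m_{T_1}(dx)m_{T_2}(dy)\ (f'\Gamma)(x',y')\,m_{T_1}(dx')m_{T_2}(dy').$$

So the expression is symmetric in $f$ and $f'$. Take $f'=1/\Gamma$, for which $J(f')=|m_{T_1}||m_{T_2}|\in(0,\infty)$, and divide $\Phi$ by this quantity. The argument for skeletons is identical. Invariant variables are functions of $(T_1,T_2)$, so they may be included in $\Phi$. □

**Lemma 3.4.** *Let $T'$ be the part of a tree reached from a vertex $x$ through one of its edges. Suppose $\overline B(x,t)$ contains no limit point of $T'$, and no vertex of $T'$ of degree one other than $x$. Then $m_{T'}(B(x,2t))\ge ct^6$.*

*Proof.* Walk away from $x$, tossing a coin at each branch point, until leaving the ball. An edge of generation $j$ is used with probability at most $2^{-j}$. So $t\le\sum_e2^{-j(e)}(|e|\wedge t)$, summed over edges that start in the ball. Since $\sum_j2^j2^{-6j/5}<\infty$, Hölder's inequality gives $\sum_e(|e|\wedge t)^6\ge ct^6$. Now use Lemma 2.1(a). □

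In particular $|m_T|\ge c$ for a tree rooted at $0$. Adding a leaf $z$ multiplies the weight by $\int\Gamma(x,z)m_T(dx)\ge c$. Therefore

$$\mathbb T^A\ge c^{|A|}\,\mathbb T\quad\text{on invariant events.} \tag{3.3}$$

On infinite trees the two measures have the same invariant null sets. By Lemma 3.2, $\mathbb T^A$ is $\sigma$-finite on invariant events.

Fix an invariant variable $\theta$, with values in a Polish space, that determines $K$ and generates the invariant events up to $\mathbb T$-null sets. Give it a separate value on finite trees. The next result is of the same kind as those of [15] and [16].

**Theorem 3.5.** *Fix $A$. For $\mathbb T$-almost every $T$, the law of $X$ under $\mathbb T^A$, given $\theta=\theta(T)$, is $\mathbb M^H$ for some $H=H^{T,A}\in\mathcal E$.*

*Proof.* An invariant variable depends only on the subtrees beyond the cuts. So (3.1) shows that the conditional laws are of the form $\mathbb M^H$.

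Let $\zeta$ be a bounded tail function of $X$, and condition on the vertices. The edges, with the mass they throw off, are then independent. An edge with both ends in $D$ stays in a compact subset of $D$, together with its mass. So it has no effect on $X^r$ for $r$ near $1$. The same is true of any initial portion of an edge leading to a leaf $z$. By Kolmogorov's zero-one law, $\zeta$ does not depend on the mass thrown off by such an edge. By the minimality of $\gamma\Gamma(\cdot,z)$, it depends neither on its path nor on its starting point.

Thus $\zeta$ is almost surely a function of the vertices. That function is invariant, since two trees that differ in finitely many edges have the same branches outside some finite subtrees. So the tail of $X$ is contained in $\sigma(\theta)$, up to null sets.

For a cylinder event, the conditional probability given $X^{r_k}$ therefore converges to a function of $\theta$. Under almost every conditional law the limit is constant, which means that the tail is trivial. □

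On the event $K\subset E_0\cup E_1$, collect the branches with limit set in $E_i$ that remain after removing a finite subtree. Join them to the root through finitely many new branch points, placed uniformly at random. This gives a tree $T^i$. The variable $\theta_i=\theta(T^i)$ is invariant, and does not depend on these choices.

**Lemma 3.6.** *(a) On the event that $K\subset E_0\cup E_1$ meets both sets, $\theta$ is almost everywhere a function of $(\theta_0,\theta_1)$. The law of this pair is absolutely continuous with respect to that of two independent copies of $\theta$.*

*(b) If independent trees with law $\mathbb T/w(0)$ are joined into one, the law of its $\theta$ is absolutely continuous with respect to that under $\mathbb T$.*

*Proof.* There are countably many shapes for the finite subtree. For each, the hanging branches are independent, and their laws are equivalent once their roots are ignored. This gives (b). It also shows that the law of $(T^0,T^1)$ is absolutely continuous with respect to $\mathbb T\otimes\mathbb T$.

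A bounded function of $\theta$ is invariant in $T^0$ and in $T^1$ separately. Under $\mathbb T\otimes\mathbb T$ it is therefore unchanged by conditioning on $(\theta_0,T^1)$, and by conditioning on $(T^0,\theta_1)$. Composing the two operations proves (a). □

For a fixed closed set $E$ and $\emptyset\ne A\subset\partial D\setminus E$, let $Q^A$ be the law of $(\theta,X)$ under $\mathbb T^A(\,\cdot\mid K\subset E)$. By Lemma 3.1 it can be built from a finite skeleton, and that construction also makes sense when a leaf lies in $D$. *Convergence* of such laws will mean convergence in total variation of $(\theta,X^{r_1},\dots,X^{r_k})$, for each $k$.

**Lemma 3.7.** *Let $A\subset\partial D\setminus E$ be finite, and $z\in\partial D\setminus(E\cup A)$. Then $Q^{A\cup\{y\}}\to Q^{A\cup\{z\}}$ as $y\to z$ in $\overline D$.*

*Proof.* The densities of the branch points converge pointwise, and the total masses converge by Lemma 2.2. By Scheffé's lemma we may couple the branch points. Only the edge $\{x,y\}$ then differs, and its path converges in total variation up to the exit time from any $rD$.

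The mean number of branches grafted on this edge is $\int\phi\gamma^{-1}dm_{\{x,y\}}$. It converges to the corresponding finite value for $\{x,z\}$. To see this, use (2.3) near $x$ and $z$, and the bound $\phi\gamma^2\le C$ elsewhere. So the mean number grafted after the exit time from $rD$ is small when $r$ is near $1$, uniformly as $y\to z$. □

## 4. Conditioning on a chain of points

Fix disjoint closed sets $E_0,E_1$, a finite set $A\subset\partial D\setminus E_0$, and a compact set $\Xi\subset\partial D\setminus(E_0\cup A)$. Either $E_1=\emptyset$, or else we fix a typical value of $\theta_1$ for which $K_1=K\cap E_1\subset\Xi$. Constants may depend on these data.

Let $\rho\to0$ along a sequence. For each $\rho$ we are given a finite set $W\subset\Xi$ with at least two points, called the *chain*. We are also given one or two further points $a\in\Xi$, called *antennas*, which converge to distinct limits $a^*$. Put

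$$\Sigma=W\cup K_1,\qquad t_a=d(a,\Sigma),\qquad h_a=t_a\,\rho^{-1/15}.$$

Let $P$ be the law of the tree whose leaves are $A$, $W$ and the antennas, conditioned on $K\subset E_0\cup E_1$ and on $\theta_1$. In this section $T$ denotes its skeleton. We assume:

- (C1) The points of $W$ are at distance at least $\rho^{1.05}$ from each other and from $K_1$.
- (C2) Any two points of $W$ are joined within $W$ by steps of length at most $\rho$. Each point of $K_1$ is within $\rho$ of $W$.
- (C3) $10\rho\le t_a\le C\rho^{1/12}$ for each antenna, and $\max_at_a\ge c\rho^{1/6}$.
- (C4) $P(\Lambda(T)>\rho^{-2.1})\to0$.

**Theorem 4.1.** *Define $Q$ using $E=E_0$. The law of $(\theta_0,X)$ under $P$ approaches the convex hull of the laws $Q^{A\cup\{a^*\}}$. If there are two antennas $a,b$, and $h_b=o(t_a)$, then it converges to $Q^{A\cup\{a^*\}}$.*

*Proof.* By Lemma 3.1, $\gamma\asymp\delta^4$ and $\phi\le C\gamma$ on a fixed neighbourhood of $\Xi$. So Lemma 2.1(b) applies there. Say that an edge *splits* $\Sigma$ if each of its two pieces has a leaf or limit point in $\Sigma$. We begin by ruling out long edges of this kind.

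**Lemma 4.2.** *With probability tending to $1$, every edge that splits $\Sigma$ is shorter than $h=\rho^{0.87}$.*

*Proof.* We apply Lemma 3.3 twice, with

$$f_1(e)=1_{\{|e|\ge h\}}\qquad\text{and}\qquad f_2(e)=\big(1\wedge(|e|/\rho)\big)^6.$$

Write $m_i=m_{T_i}$. Let $\Phi$ be the indicator that both pieces meet $\Sigma$, and that $|m_i|\le C\rho^{-2.1}$ for $i=1,2$. Cutting an edge changes the total mass by at most a constant. So by (C4), it suffices to show that $P(\sum_e\Phi f_1)\to0$.

By (2.2), $J(f_1)\le Ch^{-d-6}|m_1||m_2|$. We claim that

$$J(f_2)\ge c\rho^{-d-6}\rho^{12.6}\,(1\wedge|m_1|)(1\wedge|m_2|). \tag{4.1}$$

If $x$ and $y$ are within $10\rho$ of the same point of $\Sigma$, then $(f_2\Gamma)(x,y)\ge c\rho^{-d-6}$. If $z\in W$ belongs to $T_i$, then $m_i(B(z,\rho))\ge c\rho^{6.3}$, by (C1) and Lemma 3.4. When both pieces meet $W$, (C2) provides such points within $\rho$ of each other, and (4.1) follows.

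Otherwise one piece contains all of $W$, and the other, $T_j$ say, has a limit point in $K_1$. Let $N$ be the $5\rho$-neighbourhood of $K_1$. Every point of $N$ is within $6\rho$ of $W$, so it is enough to show that $m_j(N)\ge c\rho^6(1\wedge|m_j|)$. If all the vertices of $T_j$ lie within $2\rho$ of $K_1$, this is Lemma 2.1(b). If not, then one of two things happens.

- Some vertex of $T_j$ has distance from $K_1$ in $[\rho,2\rho]$. Apply Lemma 3.4 there, with $t=\rho/2$.
- Some edge of $T_j$ of length at least $\rho$ starts within $\rho$ of $K_1$. Apply Lemma 2.1(a).

This proves (4.1).

So $J(f_1)\le C(\rho/h)^{d+6}\rho^{-16.8}J(f_2)$ when $\Phi=1$. Also $f_2(e)\le C\rho^{-6}|m_e|$, whence $\sum_e\Phi f_2\le C\rho^{-8.1}$. Lemma 3.3 now gives

$$P\Big(\sum_e\Phi f_1\Big)\le C\rho^{0.13(d+6)-24.9}\to0.\qquad\square$$

Let $S$ be the subtree spanned by $\Sigma$, and $S'$ the subtree spanned by $\Sigma$ and the antennas. In both we erase the vertices of degree two, of which there are at most $|A|+3$. Let $e_a$ be the edge of $S'$ that ends at the antenna $a$.

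**Lemma 4.3.** *With probability tending to $1$, the following hold.*

*(a) The vertices of $T$ on $S$ are within $C\rho^{0.86}$ of $\Sigma$. The edges of $S'$ other than the $e_a$ have total $m$-mass at most $\rho^{1.2}$.*

*(b) The vertices of $T$ on $e_a$ are within $Ch_a$ of $a$.*

*Proof.* Work on the event of Lemma 4.2, with $\Lambda(T)\le\rho^{-2.1}$. Then the edges of $S$ have length at most $Ch$, and $\Lambda(S)\le C\rho^{-2.1}$.

Let $t=\rho^{0.86}$, and suppose some vertex of $S$ is farther than $t$ from $\Sigma$. Going $j=\lfloor ct/h\rfloor$ generations away from it, we find $2^j$ vertices farther than $t/2$ from $\Sigma$. Disjoint subtrees issue from them. So $|m_S|\ge c2^jt^6$ by Lemma 3.4, which is impossible for small $\rho$. Hence $s(e)\le Ct$ for every edge of $S$, and Lemma 2.1 gives

$$|m_S|\le Ct^{3.9}\Lambda(S)\le C\rho^{1.25}.$$

For (b), apply Lemma 3.3 with $f_1=1_{\{|e|\ge h_a\}}$ and $f_2=1$. Let $\Phi$ be the indicator that one piece contains $a$ and misses $\Sigma$, and that $|m_1|,|m_2|\le C$. The mass condition holds on our event, because only boundedly many edges of $T$ are not edges of $S$. There is a point of $W$ within $t_a+\rho$ of $a$. So, as before,

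$$J(f_1)\le Ch_a^{-d-6},\qquad J(f_2)\ge ct_a^{-d-6}\rho^{12.6}.$$

The path from $a$ to $S$ has boundedly many edges. So the probability that our event holds, and one of these edges is longer than $h_a$, is at most $C\rho^{(d+6)/15-12.6}\to0$. This proves (b).

It also shows that the paths from two antennas to $S$ are disjoint. Each antenna therefore subdivides one edge of $S$, which adds mass at most $Ct^6$. This completes (a). □

We return to the theorem. Let $O$ be the $\rho^{1/100}$-neighbourhood of $\Sigma$. By Lemmas 4.3 and 2.1, with probability tending to $1$ all the vertices of $T$ on $S'$ lie in $O$, and

$$|m_{S'}|=o(1),\qquad|m_{e_a}|\le Ch_a^6,\qquad m_{e_a}(O)\ge ct_a^6\ \text{ if }t_a\ge c\rho^{1/6}. \tag{4.2}$$

Condition on an $S'$ that satisfies (4.2) and the mass bound of Lemma 4.3(a). The rest of $T$ consists of $k\ge1$ finite branches, attached at points $y_1,\dots,y_k$. They partition $A\cup\{0\}$ into sets $B_1,\dots,B_k$. The product rule treats the root like a leaf: remove the leaves in $A$, and apply Lemma 3.3 to the root edge. So the weight of this configuration is obtained by inserting the $y_i$ one at a time, each according to the current measure $m$, and multiplying by $\prod_i(v^{B_i}/\gamma)(y_i)$.

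On $O$ these last factors are comparable to $1$, by Lemma 2.2. By (2.3), an insertion increases $m(O)$ by at most $C\sup_O\gamma=o(1)$. So the configurations with $k\ge2$ and all $y_i\in O$ have weight $o(m_{S'}(O))$. Those with $k=1$ have weight at least $c\,m_{S'}(O)$.

Thus, with probability tending to $1$, there is a single point of attachment $y$. On $O$ its conditional law is comparable to a multiple of $m_{S'}$. Since $\rho^{1.2}=o(\max_at_a^6)$, with probability tending to $1$ the point $y$ lies on some $e_a$, and so is within $o(1)$ of $a^*$. If $h_b=o(t_a)$, then (4.2) also rules out $e_b$.

Given $y$ and everything beyond it, the part of $T$ before $y$ is a skeleton with leaves $A\cup\{y\}$. For fixed $r$ and small $\rho$, the part beyond $y$ contributes nothing to $X^r$, because $y\notin rD$.

With probability tending to $1$, it contributes nothing to $\theta_0$ either. Indeed, the mean number of deleted branches on one of its edges is $\int\phi\gamma^{-1}dm_e$. Near $\Xi$ we have $\phi\le C\gamma$. Away from $\Xi$ we have $\phi\gamma^2\le C$, and the integral there is at most $C/\Gamma(e)\le C|m_e|$. So the mean number is at most $C|m_e|$, and these masses sum to $o(1)$.

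The law of $(\theta_0,X)$ is therefore asymptotic to a mixture of the laws $Q^{A\cup\{y\}}$, with $y$ near the points $a^*$. Lemma 3.7 finishes the proof. □

## 5. Mixtures of conditionings

**Theorem 5.1.** *Let $E\subset\partial D$ be closed, and let $\Omega$ be a component of $\partial D\setminus E$. Then the closure $\mathcal C$ of $\{Q^A:\emptyset\ne A\subset\Omega\}$ is convex.*

*Remark* 5.2. For $E=\emptyset$, the $Q^A$ are the transforms of [13] with $g=w$ and with Martin kernels as the functions $v^i$. These are the ones proposed there for exiting at exactly $n$ points. So any mixture of such transforms is a limit of single ones.

*Proof.* Let $A,B\subset\Omega$ be disjoint, finite and nonempty. Say that they *mix* if, for every finite $V\subset\Omega\setminus(A\cup B)$, the segment from $Q^{A\cup V}$ to $Q^{B\cup V}$ lies in $\mathcal C$. All chains in this proof consist of points spaced about $\rho/2$ apart along a smooth arc in $\Omega$, and $E_1=\emptyset$. Then (C4) is automatic, since $\Lambda(T)\le C/\rho$.

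First we show that two singletons $\{a^*\}$ and $\{b^*\}$ mix. Lay the chain along an arc from $a^*$ to $b^*$ that avoids $V$. Put antennas $a$ and $b$ on short prolongations of the arc. Move them, one at a time, so that $(t_a,t_b)$ runs from $(\rho^{1/6},10\rho)$ through $(\rho^{1/6},\rho^{1/6})$ to $(10\rho,\rho^{1/6})$.

By Lemma 3.7 this traces a continuous curve in $\mathcal C$. Theorem 4.1 applies to any sequence of positions. So the curve approaches the segment uniformly, and its ends approach the ends of the segment. Hence the whole segment lies in $\mathcal C$.

Next suppose that $A$ and $B$ mix, and let $y\in\Omega\setminus(A\cup B)$. We show that $A\cup\{y\}$ and $B$ mix. Given $V$, pick $b\in B$ and an arc from $y$ to $b$ that avoids the other points of $A\cup B\cup V$. Lay a chain $W$ along it, stopping at distance $\rho^{1/6}$ from $y$ and at distance $\rho^{1/12}$ from $b$. Let $V'=V\cup W\cup\{y\}$.

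With $y$ as the only antenna, Theorem 4.1 gives $Q^{A\cup V'}\to Q^{A\cup\{y\}\cup V}$. With $y$ and $b$ as antennas, it gives $Q^{B\cup V'}\to Q^{B\cup V}$, since $h_y=\rho^{1/10}=o(t_b)$. The segment between $Q^{A\cup V'}$ and $Q^{B\cup V'}$ lies in $\mathcal C$, so its limit does too.

By induction and symmetry, all disjoint pairs mix. By Lemma 3.7, any pair may be perturbed into a disjoint one. So $\mathcal C$ is convex. □

For $\rho=2^{-j}$, let $Z_\rho$ be a maximal $\rho^2$-separated subset of $\partial D$. Let $Z$ be any countable subset of $\partial D$ containing all the $Z_\rho$.

**Corollary 5.3.** *For $\mathbb T$-almost every $T$, the convex hull of $\{H^{T,A}:\emptyset\ne A\subset Z\}$ lies in $\overline{\mathcal E}$.*

*Proof.* Fix finite sets $A_1,\dots,A_n\subset Z$. Almost surely $K$ misses $Z$ and does not disconnect $\partial D$. So $K$ lies in some closed set $E$, from a fixed countable family, such that the $A_i$ lie in one component of $\partial D\setminus E$.

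Fix $E$, and positive rationals $c_i$ with sum $1$. By Theorem 5.1, $\sum c_iQ^{A_i}$ is the limit of some sequence $Q^{B_j}$. The convergence is in total variation, jointly with $\theta$. So along a subsequence the conditional laws given $\theta$ converge almost surely:

$$H^{T,B_j}\to\frac{\sum_ic_iq_i(T)H^{T,A_i}}{\sum_ic_iq_i(T)}.$$

Here $q_i\in(0,\infty)$ is the density of the law of $\theta$ under $Q^{A_i}$, with respect to its law under $\mathbb T$. The left side is extreme, by Theorem 3.5. As the $c_i$ vary, the right side runs through a dense subset of the convex hull of the $H^{T,A_i}$. □

Next we use a chain to hide an infinite part of the tree.

**Theorem 5.4.** *Let $E_0,E_1$ be disjoint closed sets and $z\in Z\setminus E_1$. Suppose $E_1\cup\{z\}$ lies in one component of $\partial D\setminus E_0$. For almost every $T$ such that $K\subset E_0\cup E_1$ meets both sets, $H^{T^0,\{z\}}$ is a limit of functions $H^{T,A}$ with $\emptyset\ne A\subset Z$.*

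*Proof.* We first build a chain, depending only on $K_1$. Let $N_j$ be a maximal $2^{-j}$-separated subset of $K_1$, so that $|N_j|\le C2^{2.05j}$. For $j$ from a large fixed $j_0$ until $2^{-j}<\rho/100$, join each point of $N_{j+1}$ to a nearest point of $N_j$ by a geodesic of $\partial D$. Join the points of $N_{j_0}$ to each other by fixed arcs that avoid $E_0\cup\{z\}$. Add a fixed arc in $\partial D\setminus E_0$ towards $z$, stopped at distance $\rho^{1/6}$ from $z$.

The result is a connected set of length at most $C\rho^{-1.05}$. A maximal $\rho/10$-separated subset of it has at most $C\rho^{-2.05}$ points. The $\rho^{1.05}$-neighbourhood of $K_1$ has area $O(\rho^{1.05(d-3.05)})=o(\rho^{d-1})$. So we may move each of these points, by less than $\rho/100$, to a point of $Z_\rho$ outside that neighbourhood. This gives a chain $W$ that satisfies (C1)–(C3), with $A=\emptyset$ and the single antenna $z$.

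To check (C4), consider all deterministic sets $W\subset Z_\rho$ with fewer than $n=\lceil\rho^{-2.06}\rceil$ points, for which the points of $W\cup\{z\}$ are at distance at least $\rho^{1.05}$ from each other and from $E_0$. For small $\rho$ there are at most $\exp(\rho^{-2.07})$ of them. Let $\mathcal B_W$ be the invariant event that $K\subset E_0\cup E_1$, that $d(K_1,W\cup\{z\})\ge\rho^{1.05}$, and that the corresponding law $P$ gives $\{\Lambda>\rho^{-2.1}\}$ probability more than $\rho$.

Given the vertices of the skeleton, the mean of $\Lambda^*$ is at least $\Lambda$. So (3.3), Jensen's inequality and Lemma 3.2 give

$$c^n\rho\,\mathbb T(\mathcal B_W)\le\mathbb T^{W\cup\{z\}}\big(\mathcal B_W,\ \Lambda>\rho^{-2.1}\big)\le e^{-\lambda\rho^{-2.1}}(2n/\rho^{1.05})^{Cn}.$$

Thus $\mathbb T(\mathcal B_W)$ is summable over $W$ and over $\rho=2^{-j}$. By the Borel–Cantelli lemma, (C4) holds for almost every $\theta_1$.

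Theorem 4.1 now shows that, given $\theta_1$, the law of $(\theta_0,X)$ converges to $Q^{\{z\}}$. Condition on $\theta_0$ as well, and pass to a subsequence. By Lemma 3.6(a), $H^{T,W\cup\{z\}}\to H^{T^0,\{z\}}$ almost everywhere. □

## 6. Density of the extreme functions

**Theorem 6.1.** *The set $\mathcal E$ is dense in $\mathcal H$.*

*Proof.* The proof rests on two approximation lemmas. For $0<a<1$, let $\sigma_a\mu$ be $a^2$ times the image of $\mu$ under $x\mapsto ax$. By scaling, $\mathbb N\Phi(X^{ar})=a^{-2}\mathbb N\Phi(\sigma_aX^r)$. So if $H\in\mathcal H$, then $H_a=a^{-2}H\circ\sigma_a$ is $X$-harmonic in the larger domain $a^{-1}D$, and its restriction belongs to $\mathcal H$.

**Lemma 6.2.** *$H_a\to H$ as $a\uparrow1$.*

*Proof.* Let $R$ be the law of $X^D$ under $\mathbb N$, restricted to nonzero measures. Regard $H_a$ as an element $f_a$ of $L^1(R)$. The operators $\Pi_bf(\nu)=b^{-2}\mathbb P_{\sigma_b\nu}f(X^D)$, with $f(0)=0$, form a contraction semigroup on $L^1(R)$ in the parameter $-\log b$. Also $\Pi_bf_a=f_{ab}$. A weakly measurable semigroup on a separable Banach space is strongly continuous at positive times. So $\|H_a-H\|_r=\|f_{ar}-f_r\|_{L^1(R)}\to0$. □

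Let $\mathcal S$ be the union, over $z\in\partial D$, of the supports in $\mathcal H$ of the laws of $H^{T,\{z\}}$ under $\mathbb T$.

**Lemma 6.3.** *The convex hull of $\mathcal S$ is dense in $\mathcal H$.*

*Proof.* By Lemma 6.2, it suffices to approximate laws of the form $f(X^D)\,\mathbb N$ with $0\le f\in L^1(R)$. We may take $f(\nu)=\langle\nu,1\rangle F(\nu)$, where $F\ge0$ is bounded, $F(0)=0$, and $F$ is Lipschitz for the bounded Lipschitz metric.

By the Palm formula [13, (2.3) and (7.2)], $\langle X^D,1\rangle\,\mathbb N$ is a mixture of laws $\mathbb Q^z$, $z\in\partial D$. Under $\mathbb Q^z$, a Brownian particle conditioned to exit at $z$ throws off excursions at rate $4\mathbb N_x$. So it suffices to show that $F(X^D)\mathbb Q^z$ lies in the closed convex cone generated by $\mathcal S$.

Let $Q_\epsilon$ be $Q^{\{z\}}$ with $E=\partial D\setminus B(z,\epsilon)$, and let $g_\epsilon$ be the corresponding solution. By (3.2), $g_\epsilon\downarrow0$ locally uniformly. The skeleton is a single particle, conditioned by the Martin kernel $k_\epsilon$ of $L_{4g_\epsilon}$ with pole $z$. It throws off excursions at the rate $4\mathbb N_x$, less a part of mass $4g_\epsilon(x)$. Let $X^D$ be the sum of their exit measures from $D$.

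Each excursion has mean exit mass $1$, and the lifetime of the particle is integrable. So $X^{r_k}\to X^D$ in probability. By the proof of Theorem 3.5, $X^D$ is therefore a function of $\theta$. It vanishes on finite trees. Hence $F(X^D)Q_\epsilon$ is a positive mixture of the laws given by the $H^{T,\{z\}}$, and lies in our cone.

By (2.2), $k_\epsilon\le C\delta\,|\cdot-z|^{-d-6}$. So every limit point of the $k_\epsilon$ is harmonic, vanishes on $\partial D\setminus\{z\}$, and equals $1$ at $0$. Thus $k_\epsilon$ converges to the Brownian Martin kernel. It follows that, up to the exit time from any $rD$, the particle and the excursions it throws off converge in total variation to those of $\mathbb Q^z$.

The mean lifetimes converge as well, by (2.3). So the excursions born after that exit time contribute a mean mass to $X^D$ that is small when $r$ is near $1$, uniformly as $\epsilon\to0$. Therefore $F(X^D)Q_\epsilon\to F(X^D)\mathbb Q^z$, in total variation on each $X^{r_k}$. □

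To finish, take $H_1,\dots,H_n\in\mathcal S$ with $n\ge2$, associated with points $z_1,\dots,z_n$. Include these points in $Z$. Let $T_1,\dots,T_n$ be independent trees with law $\mathbb T/w(0)$. With positive probability, each $H^{T_i,\{z_i\}}$ is as close as we please to $H_i$.

Join the $T_i$ into one tree $T$. By Lemma 3.6(b), Corollary 5.3 applies to $T$ almost surely. So does Theorem 5.4, simultaneously for all admissible $z\in Z$ and all $E_0,E_1$ that are finite unions of closed balls from a countable base.

The limit sets of the $T_i$ are disjoint, miss $Z$, and do not disconnect $\partial D$. So for each $i$ we can take $E_0$ to be a small neighbourhood of the $i$th limit set, and $E_1$ a small neighbourhood of the others. Theorem 5.4 then shows that $H^{T_i,\{z_i\}}$ is a limit of functions $H^{T,A}$.

The tree $T$ is the same for every $i$. So by Corollary 5.3, every convex combination of the $H^{T_i,\{z_i\}}$ lies in $\overline{\mathcal E}$. Hence $\overline{\mathcal E}$ contains the convex hull of $\mathcal S$, and Lemma 6.3 completes the proof. □

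## 7. The topology of the Martin boundary

We use three results from infinite-dimensional topology.

- A nontrivial compact metrizable Choquet simplex with dense extreme points has extreme boundary homeomorphic to $\ell^2$ [10].
- A closed convex subset of a separable Fréchet space that is not locally compact is homeomorphic to $\ell^2$ [5].
- The complement in $\ell^2$ of a countable union of $Z$-sets is homeomorphic to $\ell^2$ [3]. Here a closed set is a *$Z$-set* if every continuous map from the Hilbert cube can be uniformly approximated by maps that miss it.

**Theorem 7.1.** *$\mathcal E$ is homeomorphic to $\ell^2$.*

*Proof.* Suppose first that $\mathcal H$ is locally compact. Any neighbourhood of a point $H$ contains $H+t(\mathcal H-H)$ for small $t>0$, so $\mathcal H$ is compact. It is a simplex, by Section 2.2. So the first result and Theorem 6.1 apply.

Otherwise $\mathcal H$ is homeomorphic to $\ell^2$. Put

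$$I_k(H)=\int\|H'-H\|_{r_k}\,\pi_H(dH').$$

By backward martingale convergence, $I_k(H)$ is the decreasing limit, as $l\to\infty$, of

$$\mathbb M^H\big\|\,\mathbb N(X^{r_k}\in\cdot\mid X^{r_l})-\mathbb M^H(X^{r_k}\in\cdot)\,\big\|.$$

Each of these is continuous in $H$. So the sets $\mathcal Z_k=\{I_k\ge1/k\}$ are closed. Their union is $\mathcal H\setminus\mathcal E$.

Let $f$ be a continuous map from the Hilbert cube to $\mathcal H$. By Theorem 6.1, its image is covered by finitely many small convex neighbourhoods of extreme points $H_j$. A subordinate partition of unity $(t_j)$ gives a map $\tilde f=\sum t_jH_j$ close to $f$. At each point, $\pi_{\tilde f}$ is carried by those $H_j$ that are close to $\tilde f$. So $I_k(\tilde f)<1/k$ if the neighbourhoods are small enough. Thus each $\mathcal Z_k$ is a $Z$-set, and the third result applies. □

**Theorem 7.2.** *Let $H\in\mathcal H$, $r<1$ and $\epsilon>0$. On an event of positive $\mathbb N$-measure, $X^D\neq0$ and*

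$$\big\|\,\mathbb N(X^r\in\cdot\mid X^D)-\mathbb M^H(X^r\in\cdot)\,\big\|<\epsilon.$$

*Proof.* By Theorem 6.1 we may assume that $H\in\mathcal E$. Let $a=r_l\to1$. Since the tail is trivial, $\mathbb N(X^r\in\cdot\mid X^a)$ converges in total variation to $\mathbb M^H(X^r\in\cdot)$, almost surely under $\mathbb M^H$. Replacing $X^r$ by $X^{ar}$ applies the same kernel to both laws, so it does not increase their distance.

For large $l$ that distance is therefore less than $\epsilon/2$, on an event of positive $\mathbb N$-measure where $X^a\ne0$. Rescaling turns $(X^{ar},X^a,H)$ into $(X^r,X^D,H_a)$. Finally, $\|H_a-H\|_r<\epsilon/2$ for large $l$, by Lemma 6.2. □
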